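\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\St}{St}

\title{Asymptotic directions on the hyperelliptic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
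We study the tangent directions to the moduli space of hyperelliptic curves of genus $g$ on which the second fundamental form of the Torelli map vanishes. At a general curve these asymptotic directions are exactly the $2g+2$ Schiffer variations at the Weierstrass points if and only if $g\geq 7$; in genus $6$ there are $128$ more. At every curve we determine all asymptotic directions of rank at most $g-2$. This description fails in rank $g-1$ for some curve of each genus, but it holds in all ranks outside a set of curves of real dimension at most $36$. We also extend to the optimal range the results of Faro, Frediani and Lacopo on higher Schiffer variations and higher Gaussian maps.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to describe the base locus of the second fundamental form of the hyperelliptic Torelli map, both at a general curve and at special ones.

Let $g\geq 3$ and let $j_h:\mathcal H_g\to\mathcal A_g$ be the Torelli map on the moduli space of complex hyperelliptic curves. It is an immersion of orbifolds \cite{os}, so it has a second fundamental form with respect to the Siegel metric. The tangent space at $[C]$ is the part $H^1(T_C)^+$ of $H^1(T_C)$ fixed by the hyperelliptic involution, and has dimension $2g-1$. The conormal space is the space $I_2\subset \Sym^2H^0(K_C)$ of quadrics through the canonical image. Dualising the second fundamental form gives
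$$\rho_{HE}:I_2\longrightarrow \Sym^2\big(H^0(K_C^{\otimes2})^+\big).$$
As in \cite{cfp,ffl}, a nonzero $\zeta\in H^1(T_C)^+$, taken up to scalars, is an \emph{asymptotic direction} if $\rho_{HE}(Q)(\zeta\odot\zeta)=0$ for all $Q\in I_2$. The \emph{rank} of $\zeta$ is that of the cup product $H^0(K_C)\to H^1(\cO_C)$. If a totally geodesic submanifold of $\mathcal A_g$ lies in $j_h(\mathcal H_g)$, all its tangent directions are asymptotic. This links the subject to the hyperelliptic Coleman--Oort conjecture, for which see \cite{fp,lz,mo}.

On non-hyperelliptic curves, Colombo, Frediani and Pirola \cite{cfp} excluded asymptotic directions of rank less than the Clifford index and studied those of rank $1$ and $2$; see also \cite{la} for trigonal curves. The work closest to ours is that of Faro, Frediani and Lacopo \cite{ffl}. For a Weierstrass point $p$ they consider the spaces
$$V_k=\langle\xi_p^1,\xi_p^3,\dots,\xi_p^{2k+1}\rangle\subset H^1(T_C)^+$$
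spanned by higher Schiffer variations. They compute the ranks of the even Gaussian maps $\mu_{2k}$. They then prove that $V_k$ is isotropic for $\rho_{HE}(\Ker\mu_{2k})$ while $V_{k+1}$ is not, and that $\xi_p=\xi_p^1$ is the only asymptotic direction in $V_{\lfloor (g-2)/2\rfloor}$ \cite[Theorems 1.1--1.3]{ffl}. The last space has dimension $\lfloor g/2\rfloor$.

Our first result treats the whole tangent space, in every genus. Since $\rho_{HE}$ is only real analytic in the moduli, \emph{general} means that the configuration of branch points avoids a proper closed real analytic subset.

\begin{theorem}[See Theorem \ref{general}]\label{A}
Let $C$ be a general hyperelliptic curve of genus $g$.
\begin{enumerate}
\item If $g\geq7$, the asymptotic directions in $H^1(T_C)^+$ are exactly the $2g+2$ Schiffer variations at the Weierstrass points.
\item If $g=6$, there are exactly $142$ asymptotic directions: the $14$ Schiffer variations at the Weierstrass points and $128$ others.
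\item If $g=3,4,5$, the asymptotic directions form a projective variety of dimension $3,3,2$ respectively.
\end{enumerate}
\end{theorem}

At special curves the answer involves the bidifferential $\hat\eta$ on $C\times C$ of \cite{cfg}, recalled in Section \ref{sff}. Call a set $\Sigma$ of Weierstrass points \emph{null} if $\hat\eta(p,p')=0$ for all distinct $p,p'\in\Sigma$. In particular a single Weierstrass point is a null set. Call a direction \emph{standard} if it lies in $\langle\xi_p: p\in\Sigma\rangle$ for some null set $\Sigma$.

\begin{theorem}[See Theorem \ref{lowrank}, Corollary \ref{thirtysix} and Example \ref{sharp}]\label{B}
Let $g\geq3$.
\begin{enumerate}
\item On every hyperelliptic curve of genus $g$, all standard directions are asymptotic, and all asymptotic directions of rank at most $g-2$ are standard.
\item The curves with a non-standard asymptotic direction lie in a closed real analytic subset of $\mathcal H_g$ of real dimension at most $36$.
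\item The curve $y^2=x(x^{2g}-1)$ has a non-standard asymptotic direction of rank $g-1$.
\end{enumerate}
\end{theorem}

The real dimension of $\mathcal H_g$ is $4g-2$, whereas the bound in (2) does not depend on $g$. By (3), the rank bound in (1) is optimal and the set of curves in (2) is never empty. We do not claim that $36$ is optimal, and we do not know whether this set is finite for large $g$.

For the spaces $V_k$ we find the optimal range, for all even Gaussian maps at once. The case $k=0$ below replaces $V_{\lfloor (g-2)/2\rfloor}$ by $V_{g-3}$ in \cite[Theorem 1.3]{ffl}.

\begin{theorem}[See Theorem \ref{higher} and Example \ref{sharp}]\label{Cthm}
Let $p$ be a Weierstrass point of any hyperelliptic curve of genus $g\geq 3$, and let $0\leq k\leq (g-3)/2$. A vector $\zeta\in V_{g-3-k}$ satisfies $\rho_{HE}(Q)(\zeta\odot\zeta)=0$ for all $Q\in\Ker\mu_{2k}$ if and only if $\zeta\in V_k$. For every $g$ and $k$, this statement becomes false if $V_{g-3-k}$ is replaced by $V_{g-2-k}$.
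\end{theorem}

We start from the description of the second fundamental form as multiplication by $\hat\eta$, due to Colombo, Frediani and Ghigi \cite{cfg} and based on \cite{cpt}. Klein's classical formula for bidifferentials on a hyperelliptic curve turns this into multiplication by one symmetric polynomial $F_C(x,z)$. Directions of low rank can then be handled by Sylvester's apolarity theory. Asymptotic directions of high rank force the coefficient matrix of $F_C$, which has size $g+2$, to have rank at most $8$.

The polynomial $F_C$ is transcendental in the moduli, and we control it in two ways. For Theorem \ref{A} we use monodromy to show that it satisfies no homogeneous algebraic identity. For Theorem \ref{B}(2) we apply the Ax--Schanuel theorem of Bakker and Tsimerman \cite{bt} to a family of curves together with its complex conjugate. This reduces the problem to a linear one, which we solve with Rauch's variational formula and the version of Kneser's theorem due to Mirandola and Z\'emor \cite{mz}.

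The paper is organised as follows. Section \ref{prelim} translates Gaussian maps and Schiffer variations into polynomials, and Section \ref{sff} does the same for $\rho_{HE}$. Section \ref{every} contains the results valid at every curve and the examples. Theorem \ref{A} is proved in Section \ref{gen}, and Theorem \ref{B}(2) in Section \ref{exc}.

\section{Gaussian maps and Schiffer variations}\label{prelim}

Let $P_n=H^0(\PP^1,\cO(n))$ be the space of polynomials of degree at most $n$. Let $S_n\subset P_n\otimes P_n$ be the space of symmetric polynomials in $x,z$ of degree at most $n$ in each variable, with $S_n=0$ for $n<0$. Put $\delta=(x-z)^2$. A symmetric polynomial vanishing for $x=z$ is divisible by $\delta$.

Write $C$ as $y^2=f(x)$, where $f\in P_{2g+2}$ has $2g+2$ distinct zeros in $\PP^1$. On the second factor of $C\times C$ we use coordinates $(z,w)$. All our constructions are compatible with M\"obius transformations, so any given finite subset of $\PP^1$ may be assumed to avoid $\infty$. We use the identifications
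$$H^0(K_C)=P_{g-1}\frac{dx}{y},\qquad H^0(K_C^{\otimes2})^+=P_{2g-2}\frac{dx^2}{f},\qquad H^1(T_C)^+=P_{2g-2}^\vee .$$

The Gaussian map $\mu_n$ is defined on the sections of $K_C\boxtimes K_C$ that vanish to order at least $n$ along the diagonal $\Delta$ and are symmetric for $n$ even, skew for $n$ odd. It sends such a section to its term of order $n$ along $\Delta$.

\begin{lemma}\label{gauss}
For $0\leq n\leq g-1$, the map $\mu_n$ has domain $(x-z)^nS_{g-1-n}$ and image $P_{2g-2-2n}\,dx^{n+2}/f$. Moreover $\Ker\mu_{2k}=\delta^{k+1}S_{g-3-2k}$, and in particular $I_2=\delta S_{g-3}$.
\end{lemma}

\begin{proof}
At a general point of $\Delta$, the function $x-z$ is a local equation of $\Delta$. This gives the domain, and shows that $\mu_n((x-z)^nq)$ is a fixed nonzero multiple of $q(x,x)\,dx^{n+2}/f$. The restriction $S_m\to P_{2m}$ is onto, with kernel $\delta S_{m-2}$.
\end{proof}

For $n=2k$ this recovers the formula $\rk\mu_{2k}=2g-4k-1$ of \cite{ffl}.

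For an effective divisor $Z$ on $\PP^1$, let $\langle Z\rangle\subset P_{2g-2}^\vee$ be the annihilator of the sections vanishing on $Z$. Let $p$ be the Weierstrass point over $t$, and let $u$ be a local coordinate at $p$ on which the involution acts by $-1$. Up to a nonzero constant, the Schiffer variation $\xi_p^n$ sends $\varphi(u)du^2$ to the coefficient of $u^{n-1}$ in $\varphi$ (see \cite[Section 4]{ffl}). The form $dx^2/f$ does not vanish at $p$, and $x-t$ vanishes there to order two. Hence $\xi_p$ is a nonzero multiple of the evaluation $\ev_t$, and
\begin{equation}\label{Vk}
V_j=\langle (j+1)\,t\rangle .
\end{equation}

The rank of $\zeta\in P_{2g-2}^\vee$ is the rank of the bilinear form $(a,b)\mapsto\zeta(ab)$ on $P_{g-1}$. We need Sylvester's theorem on binary forms \cite[Section 1.3]{ik}.

\begin{lemma}[Sylvester]\label{sylv}
If $\zeta\neq0$ has rank $r\leq g-1$, then $\zeta\in\langle Z\rangle$ for an effective divisor $Z$ of degree $r$.
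\end{lemma}

In this situation the form $\zeta(ab)$ factors through the $r$-dimensional quotient $\cO_Z$ of $P_{g-1}$. Having rank $r$, it is nondegenerate on $\cO_Z$.

\section{Second fundamental form and Klein's formula}\label{sff}

By a \emph{bidifferential} we mean a symmetric section of $(K_C\boxtimes K_C)(2\Delta)$ with leading term $du\,dv/(u-v)^2$ along $\Delta$. If $\eta$ is a bidifferential, each $\eta(p,\cdot)$ is a form of the second kind, defined up to a scalar. Let $\Lambda(\eta)\subset H^1(C,\C)$ be the span of the classes of these forms. The next lemma is classical; formula \eqref{klein} goes back to Klein (see \cite{bel}).

\begin{lemma}\label{dictionary}
The formula
\begin{equation}\label{klein}
\eta_F=\frac{F(x,z)+yw}{2(x-z)^2}\,\frac{dx}{y}\,\frac{dz}{w}
\end{equation}
is a bijection from the set of $F\in S_{g+1}$ with $F(x,x)=f(x)$ to the set of bidifferentials. The map $\eta\mapsto\Lambda(\eta)$ is a bijection from the latter to the set of Lagrangian complements of $H^{1,0}(C)$ in $H^1(C,\C)$.
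\end{lemma}

\begin{proof}
By the degree bound, $\eta_F$ has no pole along $x=\infty$ or $z=\infty$. The polynomial $(F+yw)(F-yw)=F^2-f(x)f(z)$ is divisible by $\delta$, and $F-yw=2f$ on the curve $z=x$, $w=-y$. So $\eta_F$ has no pole along this curve either. Along $\Delta$ it has the required leading term. Both sets are affine spaces over $S_{g-1}=\Sym^2H^0(K_C)$, and adding $2\delta N$ to $F$ adds $N$ to $\eta_F$. This proves the first claim.

Fix a symplectic basis of homology, with normalised forms $\omega_i$ and period matrix $\tau$. Let $\eta_a$ be the bidifferential with zero $a$-periods; its $b$-periods are $2\pi i\,\omega_j$. Any bidifferential is $\eta=\eta_a+\sum N_{ij}\,\omega_i\boxtimes\omega_j$ with $N$ symmetric. In period coordinates
$$\Lambda(\eta)=\{(Nc,\ 2\pi i\,c+\tau Nc): c\in\C^g\},$$
and each Lagrangian complement of $H^{1,0}=\{(c,\tau c)\}$ has this form for a unique symmetric $N$.
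\end{proof}

The bidifferential $\hat\eta$ of \cite{cfg} is the one with $\Lambda(\hat\eta)=H^{0,1}(C)$. We define $F_C\in S_{g+1}$ by $\hat\eta=\eta_{F_C}$. If $p\neq p'$ are the Weierstrass points over $t,t'$, then \eqref{klein} gives
\begin{equation}\label{null}
\hat\eta(p,p')=0\iff F_C(t,t')=0 .
\end{equation}

For $Q\in I_2$, the product $Q\hat\eta$ is a holomorphic section of $K_C^{\otimes2}\boxtimes K_C^{\otimes2}$, hence a bilinear form on $H^1(T_C)$. Up to a nonzero constant, $\rho_{HE}(Q)$ is its restriction to $H^1(T_C)^+$. This is stated in \cite[Section 6]{fp}, and rests on \cite{cpt,cfg} and \cite[Proposition 5.1]{cf}.

\begin{proposition}\label{mult}
Up to a nonzero constant factor, for all $q\in S_{g-3}$ and $\zeta\in P_{2g-2}^\vee$,
$$\rho_{HE}(\delta q)(\zeta\odot\zeta)=(\zeta\otimes\zeta)(qF_C).$$
\end{proposition}

\begin{proof}
For $Q=\delta q\,dx\,dz/(yw)$ we have
$$2Q\hat\eta=qF_C\,\frac{dx^2\,dz^2}{f(x)f(z)}+q\,\frac{dx^2\,dz^2}{yw}.$$
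The last term is anti-invariant in each variable, so it vanishes on $H^1(T_C)^+$.
\end{proof}

We shall also let the curve vary. Let $\cB\subset\C^{2g+2}$ be the set of $\bt=(t_1,\dots,t_{2g+2})$ with distinct entries. Put $f_\bt=\prod(x-t_j)$, let $C_\bt$ be the curve $y^2=f_\bt(x)$, and write $F_\bt=F_{C_\bt}$. Denote by $F(\bt,\Lambda)$ the polynomial that Lemma \ref{dictionary} attaches to a Lagrangian complement $\Lambda$ of $H^{1,0}(C_\bt)$.

The de Rham class of an algebraic family of forms of the second kind is algebraic. So $(\bt,F)\mapsto(\bt,\Lambda(\eta_F))$ is a bijective morphism onto an open subset of the Lagrangian Grassmannian of the algebraic de Rham bundle on $\cB$. It is therefore an isomorphism, and $F(\bt,\Lambda)$ is a regular function on this open set. In particular $F_\bt=F(\bt,H^{0,1}(C_\bt))$ is real analytic in $\bt$.

\section{Isotropic directions on an arbitrary hyperelliptic curve}\label{every}

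We begin with the higher Schiffer variations at one Weierstrass point.

\begin{theorem}\label{higher}
Let $0\leq k\leq (g-3)/2$ and $\zeta\in V_{g-3-k}$. Then $\rho_{HE}(Q)(\zeta\odot\zeta)=0$ for all $Q\in\Ker\mu_{2k}$ if and only if $\zeta\in V_k$.
\end{theorem}

\begin{proof}
Assume that $p$ lies over $0$ and that $\zeta\neq0$. Let $j$ be minimal with $\zeta\in V_j$. By \eqref{Vk} there is a polynomial $a$ with $a(0)\neq0$ such that $\zeta(h)$ is the coefficient of $x^j$ in $ah$. By Lemma \ref{gauss} and Proposition \ref{mult}, we must decide whether the coefficient of $x^jz^j$ in
$$a(x)a(z)\,q\,\delta^kF_C$$
vanishes for all $q\in S_{g-3-2k}$. Since $F_C$ is symmetric and $F_C(x,x)=f(x)$, its term of lowest degree is $\frac12f'(0)(x+z)\neq0$.

If $j\leq k$, every monomial that occurs has degree at least $2k+1>2j$, so the coefficient vanishes. If $k<j\leq g-3-k$, take $q=(xz)^{j-k-1}(x+z)\in S_{g-3-2k}$. We obtain $\frac12a(0)^2f'(0)$ times the coefficient of $(xz)^{k+1}$ in $(x+z)^2\delta^k=\delta^{k+1}+4xz\,\delta^k$. That coefficient is
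$$(-1)^k\left(4\binom{2k}{k}-\binom{2k+2}{k+1}\right)=(-1)^k\frac{2}{k+1}\binom{2k}{k},$$
which is not zero.
\end{proof}

We now pass to the whole tangent space. We regard $F\in S_{g+1}$ as a symmetric bilinear form on the $(g+2)$-dimensional space $P_{g+1}^\vee$, and $\rk F$ and $\Ker F$ refer to this form. Let $X_F\subset\PP(P_{2g-2}^\vee)=\PP^{2g-2}$ be the scheme defined by the quadrics
$$\zeta\longmapsto(\zeta\otimes\zeta)(qF),\qquad q\in S_{g-3}.$$
The points of $X_{F_C}$ are the asymptotic directions at $[C]$. Since $\zeta\otimes\zeta$ kills skew polynomials, $[\zeta]\in X_F$ if and only if
\begin{equation}\label{ab}
(\zeta\otimes\zeta)\big(a(x)b(z)F(x,z)\big)=0\qquad\text{for all }a,b\in P_{g-3}.
\end{equation}

\begin{proposition}\label{dichotomy}
Let $F\in S_{g+1}$ be such that $F(x,x)$ has $2g+2$ distinct zeros, and let $\zeta\neq0$ have rank $r$.
\begin{enumerate}
\item If $r\leq g-2$, then $[\zeta]\in X_F$ if and only if $\zeta\in\langle Z\rangle$ for a reduced divisor $Z$ such that $F(t,t')=0$ for all $t,t'\in Z$, equal or not.
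\item If $r\geq g-1$, the map $m_\zeta:P_{g-3}\to P_{g+1}^\vee$, $a\mapsto\zeta(a\,\cdot\,)$, is injective. We have $[\zeta]\in X_F$ if and only if its image is isotropic for $F$, and in that case $\rk F\leq8$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The condition is clearly sufficient, whatever the rank. Conversely, let $[\zeta]\in X_F$ and take $Z$ as in Lemma \ref{sylv}. Since $\deg Z\leq g-2$, the restriction $P_{g-3}\to\cO_Z$ is onto. The pairing defined by $\zeta\otimes\zeta$ on $\cO_{Z\times Z}=\cO_Z\otimes\cO_Z$ is nondegenerate. So \eqref{ab} says that $F$ vanishes on the scheme $Z\times Z$. Restricting to the diagonal, $F(x,x)$ vanishes on the scheme $Z$. As its zeros are simple, $Z$ is reduced.

(2) If $m_\zeta(a)=0$ with $a\neq0$, then $aP_2$ lies in the kernel of the form defined by $\zeta$ on $P_{g-1}$, so $r\leq g-3$. Thus $m_\zeta$ is injective, and its image has codimension $4$. The left side of \eqref{ab} is $F(m_\zeta(a),m_\zeta(b))$. Finally, a symmetric form with an isotropic subspace of codimension $4$ has rank at most $8$.
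\end{proof}

Taking $F=F_C$ and using \eqref{null}, we obtain the following.

\begin{theorem}\label{lowrank}
On any hyperelliptic curve $C$ of genus $g\geq3$, every standard direction is asymptotic, and every asymptotic direction of rank at most $g-2$ is standard. If $\rk F_C\geq9$, every asymptotic direction is standard. \qed
\end{theorem}

Since $\hat\eta$ is invariant under automorphisms, $F_C$ can be computed on very symmetric curves.

\begin{example}
Let $f=x^{2g+2}-1$. Then $F_C(\epsilon x,\epsilon z)=F_C(x,z)$ whenever $\epsilon^{2g+2}=1$, so $F_C=(xz)^{g+1}-1$. The Weierstrass points over the roots of $x^{g+1}-1$ form a null set. Hence $H^1(T_C)^+$ contains a subspace of dimension $g+1$ all of whose directions are asymptotic.
\end{example}

\begin{example}\label{sharp}
Let $f=x(x^{2g}-1)$ and let $p$ lie over $0$. If $\epsilon$ is a primitive $4g$-th root of unity, the automorphism $(x,y)\mapsto(\epsilon^2x,\epsilon y)$ gives $F_C(\epsilon^2x,\epsilon^2z)=\epsilon^2F_C(x,z)$. So all monomials of $F_C$ have degree $1$ or $2g+1$, and therefore
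$$F_C=\tfrac12(x+z)(x^gz^g-1).$$
For $0\leq k\leq(g-3)/2$, let $\zeta_k(h)$ be the coefficient of $x^{g-2-k}$ in $h$. Then $\zeta_k\in V_{g-2-k}\setminus V_k$. If $q\in S_{g-3-2k}$, each monomial of $q\,\delta^kF_C$ has degree at most $2g-5-2k$ or at least $2g+1$. Hence $(xz)^{g-2-k}$ does not occur, and $\rho_{HE}(Q)(\zeta_k\odot\zeta_k)=0$ for all $Q\in\Ker\mu_{2k}$. This completes the proof of Theorem \ref{Cthm}.

In particular $\zeta_0$ is asymptotic, and its rank is $g-1$. By \eqref{null}, a null set lies over a subset of $\{0,\infty\}$, of one of the two sets $\{x^g=\pm1\}$, or of $\{t,-t\}$ with $t^{2g}=1$. The elements
$$x^{g-2},\qquad x^{g-2}(x^g\mp1),\qquad x^{g-2}(x^2-t^2)$$
of $P_{2g-2}$ vanish on these sets respectively, and $\zeta_0$ kills none of them. So $\zeta_0$ is not standard, which proves Theorem \ref{B}(3).
\end{example}

\section{Asymptotic directions on a general hyperelliptic curve}\label{gen}

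We first show that for general $C$ the polynomial $F_C$ behaves like a general element of $S_{g+1}$.

\begin{lemma}\label{dense}
Let $R$ be a nonzero homogeneous polynomial function on $S_{g+1}$. Then the real analytic function $\bt\mapsto R(F_\bt)$ on $\cB$ is not identically zero.
\end{lemma}

\begin{proof}
On the universal cover $\widetilde\cB$, identify all the spaces $H^1(C_\bt,\C)$ with a fixed space $H$ by flat transport, and let $E(\bt)\subset H$ correspond to $H^{1,0}(C_\bt)$. The Hodge Hermitian form is positive on $E(\bt)$ and negative on $\overline{E(\bs)}$, so these Lagrangians are complementary for all $\bt,\bs$. The function
$$R\big(F(\bt,\overline{E(\bs)})\big)$$
on $\widetilde\cB\times\widetilde\cB$ is holomorphic in $\bt$ and antiholomorphic in $\bs$. If it vanishes for $\bs=\bt$, it vanishes identically.

Suppose so. Letting $\bs$ run over the deck transforms of $\bt$, we get $R(F(\bt,\gamma\overline{E(\bt)}))=0$ for all $\gamma$ in the monodromy group. By A'Campo's theorem \cite{ac}, this group has finite index in $Sp(2g,\mathbb Z)$. So it is Zariski dense in $Sp(H)$, and the subspaces $\gamma\overline{E(\bt)}$ are Zariski dense in the Lagrangian Grassmannian. By Lemma \ref{dictionary}, $R$ vanishes on all $F$ with $F(x,x)=f_\bt$, for every $\bt$. The scalar multiples of these $F$ are dense in $S_{g+1}$. Hence $R=0$, a contradiction.
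\end{proof}

In genus $6$ we need the multiplicity of the base scheme at the Schiffer variations.

\begin{lemma}\label{sixtyfour}
Let $g=6$ and let $F\in S_7$ be general. For each zero $t$ of $F(x,x)$, the point $[\ev_t]$ is isolated in $X_F$ and has multiplicity $64$.
\end{lemma}

\begin{proof}
The pairs $(t,F)\in\C\times S_7$ with $F(t,t)=0$ form an irreducible variety of the same dimension as $S_7$. So it suffices to prove the claim on a nonempty Zariski open set of pairs. We may assume that $F(x,t)$ has seven distinct zeros $t,z_1,\dots,z_6\in\C$.

Choose a basis of $S_3$ made of six elements $(x-t)(z-t)q'$, with $q'$ in a basis of $S_2$, and four elements $q_i$ such that the $q_i(x,t)$ are a basis of $P_3$. The first six define quadric cones with vertex $[\ev_t]$. The other four quadrics have the independent differentials $\zeta\mapsto2\zeta(q_i(x,t)F(x,t))$ at $\ev_t$, whose common kernel is $\Pi=\langle t+z_1+\dots+z_6\rangle$.

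We claim that, for a general pair, the six cones have no common zero in $\PP(\Pi/\C\ev_t)=\PP^5$. This is an open condition, so one example is enough. At $\sum c_i\ev_{z_i}/(z_i-t)$ their equations are
$$\sum_{i,j}c_ic_j\,q'(z_i,z_j)F(z_i,z_j)=0,\qquad q'\in S_2 .$$
They say that the subspace $\{(c_ia(z_i))_i: a\in P_2\}\subset\C^6$ is isotropic for the matrix $M=(F(z_i,z_j))$. If exactly $s\geq1$ of the $c_i$ are nonzero, this subspace has dimension $\min(s,3)$. We get $1$, $3$ or $6$ independent conditions on $M$ according as $s=1$, $s=2$ or $3\leq s\leq6$. In each case this exceeds the number $s-1$ of parameters for $[c]$. So there is no solution for a general symmetric $M$. Adding to $F$ an element of $(x-t)(z-t)S_6$, we can make $M$ any symmetric matrix without changing $F(x,t)$. The claim follows.

Thus the projectivised tangent cones of the ten quadrics at $[\ev_t]\in\PP^{10}$ have no common point. The point is then isolated, and its intersection multiplicity is the product $1^4\cdot2^6$ of the multiplicities of the quadrics \cite[Corollary 12.4]{fu}.
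\end{proof}

\begin{theorem}\label{general}
For $\bt$ outside a proper closed real analytic subset of $\cB$, the set of asymptotic directions of $C_\bt$ consists of the points $[\ev_{t_j}]$ if $g\geq7$, and of these and $128$ other points if $g=6$. It has dimension $3,3,2$ if $g=3,4,5$.
\end{theorem}

\begin{proof}
The scheme $X_F$ does not change when $F$ is rescaled. By Lemma \ref{dense}, it suffices to prove the corresponding assertions for $X_F$, with $F$ in a nonempty Zariski open subset of $S_{g+1}$.

For general $F$, the polynomial $F(x,x)$ has distinct zeros $t_1,\dots,t_{2g+2}\in\C$. Moreover $F(t_i,t_j)\neq0$ for $i\neq j$, as one sees by adding a general multiple of $\delta$. Let $O\subset\PP^{2g-2}$ be the open set of directions of rank at least $g-1$. By Proposition \ref{dichotomy}(1), $X_F\setminus O$ consists of the points $[\ev_{t_j}]$. If $g\geq7$, a general $F$ has rank $g+2\geq9$, so $X_F\cap O$ is empty.

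Let $g\leq6$, and put $n=2g-2-\binom{g-1}2$. Thus $n=3,3,2,0$ for $g=3,4,5,6$. By Proposition \ref{dichotomy}(2), each $[\zeta]\in O$ imposes $\binom{g-1}{2}$ independent linear conditions on $F$. So the incidence scheme $\{([\zeta],F):[\zeta]\in X_F\cap O\}$ is a vector bundle over $O$. By generic smoothness, for general $F$ the scheme $X_F\cap O$ is empty or smooth of dimension $n$. On the other hand, $X_F$ is nonempty and is cut out by $\binom{g-1}2$ equations. Hence it has pure dimension $n$.

For $g=6$, the scheme $X_F$ is therefore a complete intersection of length $2^{10}$, reduced at its points in $O$. By Lemma \ref{sixtyfour} the number of these points is $1024-14\cdot64=128$.
\end{proof}

\section{Curves with non-standard asymptotic directions}\label{exc}

In view of Theorem \ref{lowrank}, we have to bound the dimension of the locus where $F_C$ has small rank. We first solve an infinitesimal problem in which the Lagrangian is kept flat. Then we use functional transcendence to pass to the Lagrangian $H^{0,1}$.

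Denote by $\partial_jF$ the derivative of $F(\bt,\Lambda)$ with respect to $t_j$, when $\Lambda$ is moved by flat transport. We use the following elementary fact twice. At a symmetric form $F$ of rank $\kappa$, every tangent vector to the variety of forms of rank at most $\kappa$ vanishes on $\Ker F\times\Ker F$.

For a subspace $L\subset\C^n$, let $L^2$ be the span of the coordinatewise products of pairs of elements of $L$, and let $\St(L^2)=\{a\in\C^n:aL^2\subset L^2\}$. This is a subalgebra of $\C^n$, so it is spanned by the characteristic vectors of the parts of a partition. Kneser's theorem, in the form \cite[Theorem 3.3]{mz}, gives
\begin{equation}\label{kneser}
\dim L^2\geq2\dim L-\dim\St(L^2).
\end{equation}

\begin{lemma}\label{flat}
Let $F=F(\bt,\Lambda)$ have rank $\kappa$. The space of $\varepsilon\in\C^{2g+2}$ such that $\sum\varepsilon_j\partial_jF$ vanishes on $\Ker F\times\Ker F$ has dimension at most $3\kappa-3$.
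\end{lemma}

\begin{proof}
We may assume $\kappa\leq g+1$, since otherwise the bound is trivial. Put $f=f_\bt$ and $G_j(x)=F(x,t_j)/(x-t_j)\in P_g$. Note that $G_j(t_j)=f'(t_j)/2$.

\emph{Step 1: the derivative.} Let $p_j$ be the point over $t_j$, and trivialise $K_C$ at $p_j$ by $d\sqrt{x-t_j}$. Rauch's formula (see \cite{kk}) states that, for $x(p)$ and $x(p')$ fixed,
$$\partial_j\,\eta_F(p,p')=\tfrac12\,\eta_F(p,p_j)\,\eta_F(p',p_j).$$
It is usually stated for the bidifferential with zero $a$-periods, that is, for $\Lambda$ defined over $\mathbb Q$. Such $\Lambda$ are Zariski dense and both sides are rational in $\Lambda$, so it holds for all $\Lambda$. Substituting \eqref{klein}, we get
$$\partial_jF+\frac F2\Big(\frac1{x-t_j}+\frac1{z-t_j}\Big)=\frac{G_j(x)G_j(z)}{f'(t_j)}\,\frac{(x-z)^2}{(x-t_j)(z-t_j)}.$$
The last fraction equals $\frac{x-t_j}{z-t_j}+\frac{z-t_j}{x-t_j}-2$. Hence
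$$\partial_jF=-\frac{2G_j(x)G_j(z)}{f'(t_j)}+R_j(x,z)+R_j(z,x),$$
where
$$R_j(x,z)=\frac1{z-t_j}\Big(\frac{F(x,t_j)G_j(z)}{f'(t_j)}-\frac{F(x,z)}2\Big)\in P_{g+1}\otimes P_g .$$
Any $\ell\in\Ker F$, applied in the variable $x$, kills $R_j(x,z)$. So for $\ell,\ell'\in\Ker F$,
\begin{equation}\label{diag}
\Big(\sum_j\varepsilon_j\partial_jF\Big)(\ell,\ell')=-2\sum_j\frac{\varepsilon_j\,\ell(G_j)\,\ell'(G_j)}{f'(t_j)}.
\end{equation}
Let $L=\{(\ell(G_j))_j:\ell\in\Ker F\}\subset\C^{2g+2}$. By \eqref{diag}, the space in the statement is the orthogonal of $L^2$ for the nondegenerate form $\beta(a,b)=\sum a_jb_j/f'(t_j)$.

\emph{Step 2: $\dim L=g+2-\kappa$.} Suppose that $\ell\in\Ker F$ kills every $G_j$. Apply $\ell$, in the variable $x$, to $(F(x,z)-f(z))/(x-z)$. The result is a polynomial in $z$ of degree at most $2g+1$ vanishing at every $t_j$, so it is zero. Extend $\ell$ linearly to $\C[x]$ and expand at $z=\infty$:
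$$f(z)\sum_{n\geq0}\ell(x^n)z^{-n-1}=\sum_{n\geq0}\ell\big(x^nF(x,z)\big)z^{-n-1}.$$
The term $n=0$ on the right vanishes, so the right side has degree at most $g-1$ in $z$. As $\deg f=2g+2$, we get $\ell(x^n)=0$ for $n\leq g+1$. Thus $\ell=0$, and $L\cong\Ker F$.

\emph{Step 3: $\dim L^2\geq 2g+5-3\kappa$.} Moving $\bt$ by M\"obius transformations, with $\Lambda$ flat, does not change the rank of $F$. So the vectors $(1)_j$, $(t_j)_j$ and $(t_j^2)_j$ are $\beta$-orthogonal to $L^2$.

Delete the coordinates that vanish identically on $L$. On the remaining ones, let $e_1,\dots,e_m$ be the characteristic vectors of the partition defined by $\St(L^2)$. Each $L_i=e_iL$ is nonzero, and $L_i^2=e_iL^2\subset L^2$. By the previous paragraph, $L_i+\bt L_i$ is $\beta$-isotropic. It is strictly larger than $L_i$. Indeed, the $t_j$ are distinct, so a nonzero subspace stable under multiplication by $\bt$ contains a coordinate vector, and such a vector is not isotropic. The spaces $L_i+\bt L_i$ have disjoint supports, so their direct sum is isotropic. Therefore
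$$g+1\geq\sum_{i=1}^m(\dim L_i+1)\geq\dim L+m,$$
that is, $m\leq\kappa-1$. Now \eqref{kneser} gives $\dim L^2\geq2(g+2-\kappa)-(\kappa-1)=2g+5-3\kappa$. The orthogonal of $L^2$ in $\C^{2g+2}$ thus has dimension at most $3\kappa-3$.
\end{proof}

We recall two facts from Hodge theory. Let $\mathbb V$ be a polarised integral variation of Hodge structure on a smooth irreducible variety $Y$, and let $o\in Y$. Let $\bG$ be the identity component of the complex Zariski closure of the monodromy group. For $b$ near $o$, let $\phi(b):\mathbb V_{\C,o}\to\mathbb V_{\C,b}$ be flat transport. Inside the frame bundle of the algebraic de Rham bundle, the frames $\phi(b)h$ with $h\in\bG$ form an open subset of a smooth algebraic subvariety $\Omega$, the \emph{period torsor} \cite[Sections 1.2 and 2.3]{bt}. We use $(b,h)$ as local coordinates on $\Omega$.

\begin{enumerate}
\item[(AS)] If $U\subset Y$ is a germ of complex submanifold at $o$ which is Zariski dense in $Y$, then the Zariski closure of $\phi(U)$ in $\Omega$ has dimension at least $\dim U+\dim\bG$.
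\item[(FP)] For $v\in T_oY$, the derivative of the Hodge filtration along $v$, viewed as an endomorphism $\theta(v)$ of type $(-1,1)$ of $\mathbb V_{\C,o}$, lies in the Lie algebra of $\bG$.
\end{enumerate}

The first is the Ax--Schanuel theorem \cite[Theorem 1.1]{bt}; see also \cite{bcfn}. Indeed, by that theorem a smaller dimension would force $U$ into a proper algebraic subvariety of $Y$. The second follows from semisimplicity and the theorem of the fixed part (\cite[Section 4]{de} covers the geometric case that we use). The group $\bG$ is reductive, so it is the stabiliser of its invariant tensors. The Hodge components of these tensors are flat, so $\theta(v)$ kills them.

\begin{theorem}\label{ranklocus}
For every $\kappa\geq2$, the set $\{[C]\in\mathcal H_g:\rk F_C=\kappa\}$ has real dimension at most $6\kappa-12$.
\end{theorem}

\begin{proof}
The preimage of this set in $\cB$ is semianalytic, and the fibres of $\cB\to\mathcal H_g$ have real dimension $6$. So let $M\subset\cB$ be a connected real analytic submanifold, of real dimension $d$, on which $\rk F_\bt=\kappa$. We must show that $d\leq6\kappa-6$.

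\emph{Step 1: complexification.} The map $\bt\mapsto(\bt,\bar\bt)$ embeds $M$ in $\cB\times\cB$ as a totally real submanifold. Shrinking $M$, let $U\subset\cB\times\cB$ be its complexification. This is a connected complex manifold of dimension $d$, and a holomorphic function on $U$ that vanishes on $M$ is zero. Let $Y$ be the smooth locus of the Zariski closure of $U$. Since $M$ is Zariski dense in this closure, we may shrink again and assume $U\subset Y$. Fix $o=(\bt_0,\bar\bt_0)\in M$.

Consider on $Y$ the variation with fibre $H^1(C_\bt)\oplus H^1(C_\bs)$ at $(\bt,\bs)$. Identify $H^1(C_{\bar\bt_0},\C)$ with $H=H^1(C_{\bt_0},\C)$ through the homeomorphism $(x,y)\mapsto(\bar x,\bar y)$. This identification is $\C$-linear and changes the cup product only by a sign. So $\bG\subset Sp(H)\times Sp(H)$, and we write $h=(h_1,h_2)$ and $\phi=(\phi_1,\phi_2)$. Put
$$E_1(\bt)=\phi_1^{-1}H^{1,0}(C_\bt),\qquad E_2(\bs)=\phi_2^{-1}H^{1,0}(C_\bs).$$
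Conjugation $C_\bt\to C_{\bar\bt}$ is antiholomorphic and continuous in $\bt$, so $E_2(\bar\bt)=\overline{E_1(\bt)}$.

\emph{Step 2: an algebraic condition.} To a frame $(\psi_1,\psi_2)=(\phi_1h_1,\phi_2h_2)$ over $(\bt,\bs)$ we attach
\begin{align*}
F_1&=F\big(\bt,\psi_1\psi_2^{-1}H^{1,0}(C_\bs)\big)=F\big(\bt,\phi_1h_1h_2^{-1}E_2(\bs)\big),\\
F_2&=F\big(\bs,\psi_2\psi_1^{-1}H^{1,0}(C_\bt)\big)=F\big(\bs,\phi_2h_2h_1^{-1}E_1(\bt)\big).
\end{align*}
The Hodge bundle is algebraic, so by the end of Section \ref{sff} these are rational maps on $\Omega$, regular at $\phi(o)$. On $\phi(M)$ they equal $F_\bt$ and $F_{\bar\bt}$. These two polynomials have complex conjugate coefficients, so both have rank $\kappa$. Hence the minors of size $\kappa+1$ of $F_1$ and $F_2$ vanish on $\phi(U)$, and therefore on its Zariski closure $W$. Let $T$ be the Zariski tangent space of $W$ at $\phi(o)$. We conclude that
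\begin{equation}\label{tangent}
dF_i(\nu)\ \text{ vanishes on }\ \Ker F_i\times\Ker F_i\qquad\text{for all }\nu\in T,\ i=1,2.
\end{equation}
Since $W$ is irreducible, (AS) gives $\dim T\geq d+\dim\bG$.

\emph{Step 3: flat directions.} By (FP), the vectors $(v,\theta(v))$ with $v\in T_oY$ form a subspace $A$ of $T_{\phi(o)}\Omega=T_oY\oplus\operatorname{Lie}\bG$. It has codimension $\dim\bG$, so $\dim(A\cap T)\geq d$.

Write $v=(\varepsilon,\varepsilon')\in\C^{2g+2}\oplus\C^{2g+2}$ and $\theta(v)=(\theta_1,\theta_2)$. By the definition of $\theta_2$, the subspace $h_2^{-1}E_2(\bs)$ has zero derivative along $(v,\theta(v))$. Its value at $\phi(o)$ is $\overline{E_1(\bt_0)}$, which $\theta_1$ kills. So $h_1h_2^{-1}E_2(\bs)$ also has zero derivative. By symmetry the same holds for $h_2h_1^{-1}E_1(\bt)$. Along $(v,\theta(v))$ we therefore have
$$dF_1=\sum_j\varepsilon_j\,\partial_jF,\qquad dF_2=\sum_j\varepsilon'_j\,\partial_jF,$$
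the flat derivatives being taken at $F_{\bt_0}$ and $F_{\bar\bt_0}$ respectively. If $(v,\theta(v))\in T$, then \eqref{tangent} and Lemma \ref{flat} confine each of $\varepsilon$ and $\varepsilon'$ to a fixed space of dimension at most $3\kappa-3$. Hence $d\leq\dim(A\cap T)\leq6\kappa-6$.
\end{proof}

\begin{corollary}\label{thirtysix}
For every $g\geq3$, the curves with a non-standard asymptotic direction lie in the closed real analytic subset $\{\rk F_C\leq8\}$ of $\mathcal H_g$, which has real dimension at most $36$.
\end{corollary}

\begin{proof}
The inclusion is Theorem \ref{lowrank}. We always have $\rk F_C\geq2$, because $F_C(x,x)=f(x)$ is not a square. Now apply Theorem \ref{ranklocus} for $2\leq\kappa\leq8$.
\end{proof}

\end{document}
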